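\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}

\begin{document}

\title[Instability of Highly Excited Standing Waves]
{The Schr\"odinger--Newton Equation and the instability of its highly excited states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q55, 35B35, 34L15, 85A05.}

\keywords{Schr\"odinger--Newton equation, Choquard equation, excited states, $\delta$-interaction, orbital instability}


\begin{abstract}
We study the sign-changing radial standing waves of the Schr\"odinger--Newton (Choquard) equation in $\mathbb R^3$. Numerical computations have long indicated that they are unstable. We prove this for all but finitely many values of the number $k$ of nodes. More precisely, for every even $\ell\geq 2$ and every sufficiently large $k$, the linearized equation has a positive eigenvalue with angular momentum $\ell$. Hence these waves are orbitally unstable in $H^1(\mathbb R^3)$, and their number of unstable directions tends to infinity with $k$. The proof places a $\delta$-interaction on a nodal sphere and counts negative eigenvalues by continuation in its strength.
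\end{abstract}

\maketitle

\section{Introduction}

The Schr\"odinger--Newton equation (SN henceforth) is
\begin{equation}\label{sn}
i\partial_t u+\Delta u+(K*|u|^2)u=0,\qquad K(x)=\frac1{4\pi|x|},\qquad (x,t)\in\R^3\times\R,
\end{equation}
with $u$ complex-valued. It is also called the Choquard or the focusing Hartree equation. It describes the Pekar polaron and nonrelativistic boson stars \cite{RB}, and it appears in Penrose's proposal on state reduction \cite{Pe}. A survey of the mathematical theory is given in \cite{MVS}.

Equation \eqref{sn} has standing waves $u(x,t)=e^{i\omega t}\phi(x)$, $\omega>0$, whose profiles solve
\begin{equation}\label{ell}
-\Delta\phi+\omega\phi-(K*\phi^2)\phi=0,\qquad \phi\in H^1(\R^3;\R)\setminus\{0\}.
\end{equation}
Lieb \cite{Li} proved the existence and uniqueness of the positive radial solution, the {\it ground state}. Lions \cite{Lio} obtained infinitely many radial solutions, and Tod\&Moroz \cite{TM} obtained, for each $k$, a radial solution with exactly $k$ zeros in $r=|x|>0$. We call any such solution a {\it $k$-node state}. For $k\geq1$ these are the {\it excited states}.

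Three symmetries of \eqref{sn} will be relevant:
\begin{enumerate}
\item {\it phase}: $u\to e^{i\theta}u$, $\theta\in\R$;
\item {\it translations}: $u(x,t)\to u(x-x_0,t)$, $x_0\in\R^3$;
\item {\it scaling}: $u(x,t)\to\sigma^2u(\sigma x,\sigma^2t)$, $\sigma>0$.
\end{enumerate}
Stability is understood modulo the first two.

\begin{defi}\label{dsta}
The wave $e^{i\omega t}\phi$ is orbitally stable in $H^1(\R^3)$ if to each $\epsilon>0$ there corresponds $\eta>0$ such that $\|u(0)-\phi\|_{H^1}<\eta$ implies
$$
\sup_{t\geq0}\;\inf_{\theta\in\R,\,x_0\in\R^3}\|u(t)-e^{i\theta}\phi(\cdot-x_0)\|_{H^1}<\epsilon .
$$
If this fails, it is orbitally unstable.
\end{defi}

For $u=e^{i\omega t}(\phi+a+ib)$ with $a,b$ real, the linearized equation is
\begin{equation}\label{lin}
\partial_t\begin{pmatrix}a\\ b\end{pmatrix}=\mathcal A\begin{pmatrix}a\\ b\end{pmatrix},\qquad
\mathcal A=\begin{pmatrix}0&\mathcal L_2\\ -\mathcal L_1&0\end{pmatrix},
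\end{equation}
where
\begin{equation}\label{L12}
\mathcal L_2=-\Delta+\omega-K*\phi^2,\qquad \mathcal L_1h=\mathcal L_2h-2\phi\,K*(\phi h).
\end{equation}
The wave is {\it linearly unstable} if $\mathcal A$ has an eigenvalue with positive real part. The earlier work closest to ours is the following.

\begin{enumerate}
\item[$\bullet$] For equation \eqref{sn}:
\begin{enumerate}
\item The ground state is orbitally stable (Cazenave\&Lions \cite{CL}) and nondegenerate (Lenzmann \cite{Le}).
\item Harrison\&Moroz\&Tod \cite{HMT} found numerically that every excited state they computed is unstable. See also Guzm\'an\&Ure\~na-L\'opez \cite{GU}, and \cite{NDRS} for computations with nonspherical perturbations.
\end{enumerate}
\item[$\bullet$] For Schr\"odinger equations with a local nonlinearity:
\begin{enumerate}
\item Grillakis \cite{Gr} and Jones \cite{Jo} showed that a discrepancy between the Morse indices of the two linearized operators produces a real eigenvalue. In \cite{Gr} this gives the linear instability of all real radial states for mass-supercritical powers. Georgiev\&Ohta \cite{GO} deduced their orbital instability.
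\item Mizumachi \cite{Mi} proved that planar vortices of large degree are unstable for mass-subcritical powers.
\item Cuccagna \cite{Cu} obtained orbital instability of excited states under spectral hypotheses and a Fermi golden rule. On the other hand, the computations in \cite{CGNT} suggest that some excited states are spectrally stable.
\end{enumerate}
\end{enumerate}

To our knowledge, no excited state of \eqref{sn} has been proved to be unstable. The equation is mass-subcritical. Thus there is no blow-up, and the scaling direction, which gives the instability in \cite{Gr}, has the stable sign. Moreover, the radial instabilities seen in \cite{HMT} come from complex quadruples of eigenvalues, which an index count does not detect.

In this paper we look for an instability that breaks the spherical symmetry. In counting negative directions outside a symmetric class we follow Angulo\&Ponce \cite{AP}, who studied periodic waves of the cubic Schr\"odinger equation with a point defect, following the work of Le Coz et al. \cite{LFFKS} on the line. They showed that the kernel of the linearized operator stays trivial while the strength of a $\delta$-interaction varies. This let them carry a count of negative eigenvalues away from a value of the strength where it was accessible, and find an extra negative direction outside the symmetric class. Equation \eqref{sn} has no defect, but our count can be phrased in terms of one, supported on a nodal sphere of $\phi$. For a fixed angular momentum $\ell$ our argument has the following parts:

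\begin{enumerate}
\item[$\bullet$] The {\it weak coupling limit}: as $k\to\infty$, the rescaled profile converges near the origin to $\sin r/r$.
\item[$\bullet$] The {\it kernel condition}: for even $\ell$ and a suitable node $s$, the operator $\mathcal L_2+\gamma\delta(|x|-s)$ has trivial kernel for all $\gamma\geq0$. So its index equals the one at $\gamma=+\infty$, which is a Dirichlet condition on the sphere.
\item[$\bullet$] The {\it count at $\gamma=+\infty$}: outside the sphere we write down an exact solution of a forced linear problem. It shows that $\mathcal L_1$ has at least one more negative direction than $\mathcal L_2$.
\end{enumerate}

The kernel condition is delicate, because for even $\ell$ it degenerates in the weak coupling limit, and the sign of a first order correction decides it. Comparisons of this kind between different angular momenta, made by first order differential operators, are familiar from the level ordering theorems of Grosse\&Martin \cite{GM}. The choice of even $\ell$ was suggested by the {\it radial orbit instability} of stellar dynamics (see \cite{LB}, \cite{PP}), since a highly excited state resembles a galaxy whose stars all move radially. This analogy is not used in the proofs.

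Our main theorem reads as follows.

\begin{teo}\label{main}
For every even integer $\ell\geq2$ there is $k_\ell\in\mathbb N$ such that the following holds for every $\omega>0$ and every $k$-node state $\phi$.
\begin{enumerate}
\item If $k\geq k_\ell$, then $\mathcal A$ has a real eigenvalue $\mu>0$ with $2\ell+1$ linearly independent eigenfunctions in $H^2\times H^2$ of the form $(a(|x|),b(|x|))\,Y(x/|x|)$, where $Y$ is a spherical harmonic of degree $\ell$. In particular, the number of positive eigenvalues of $\mathcal A$, counted with multiplicity, tends to infinity with $k$.
\item If $k\geq k_2$, then $e^{i\omega t}\phi$ is orbitally unstable in $H^1(\R^3)$.
\end{enumerate}
\end{teo}

No uniqueness, nondegeneracy or other spectral property of the excited states is assumed. The theorem does fall short of the full statement suggested by the numerics. We do not compute $k_2$, and the finitely many values $1\leq k<k_2$ remain open.

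The plan of the paper is the following. Section 3 treats the $\delta$-interaction on a sphere, and Section 4 the Cauchy problem. Section 5 describes the profile of the states with many nodes. In Section 6 we count negative eigenvalues and prove Theorem \ref{main}. The Appendix contains the identities for Bessel functions that we use.

\section{Notation}

Function spaces are regarded as real spaces, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the inner product and norm of $L^2$. For a quadratic form, or for the associated self-adjoint operator, $n(\cdot)$ is the maximal dimension of a subspace on which it is negative definite.

We write $\lambda=\ell(\ell+1)$, with $\ell\geq1$. If $Y$ is a real spherical harmonic of degree $\ell$, normalized in $L^2(S^2)$, then $X_Y\subset L^2(\R^3)$ is the space of functions
\begin{equation}\label{sector}
h(x)=\frac{w(r)}{r}\,Y(x/r),\qquad r=|x|,\quad w\in L^2(0,\infty).
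\end{equation}
Such an $h$ is in $H^1(\R^3)$ if and only if $w\in H^1_0(0,\infty)$, and then
$$
\|h\|^2=\int_0^\infty w^2dr,\qquad \|\nabla h\|^2=\int_0^\infty\Big(w'^2+\frac{\lambda}{r^2}w^2\Big)dr .
$$
In Sections 5 and 6.1--6.3, the constants $C$ and those implied by $O(\cdot)$ depend only on $\ell$.

\section{The $\delta$-interaction on a sphere}

Let $U$ be a real continuous function on $[0,\infty)$ with $U(r)\to\omega>0$ as $r\to\infty$, and put
\begin{equation}\label{tau}
\tau=-\frac{d^2}{dr^2}+\frac{\lambda}{r^2}+U(r).
\end{equation}
Fix $s>0$. For $\gamma\in\R$ consider on $H^1_0(0,\infty)$ the form
\begin{equation}\label{form}
\fa_\gamma(v,w)=\int_0^\infty\Big[v'w'+\Big(\frac\lambda{r^2}+U\Big)vw\Big]dr+\gamma\,v(s)w(s).
\end{equation}
By Hardy's inequality it is closed and bounded below. Its self-adjoint operator $A_\gamma$ acts as $\tau$ away from $s$, with the jump condition $v'(s+)-v'(s-)=\gamma v(s)$. The value $\gamma=+\infty$ corresponds to the restriction $\fa_\infty$ of $\fa_0$ to
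$$
H_s=\{v\in H^1_0(0,\infty):v(s)=0\}.
$$

Up to constant factors, the equation $\tau\psi=0$ has one solution $\psi_0$ that behaves like $r^{\ell+1}$ at the origin, and one solution $\psi_\infty$ that decays exponentially, together with its derivative. When neither vanishes at $s$ we define
\begin{equation}\label{Gamma}
\Lambda_0=\frac{\psi_0'(s)}{\psi_0(s)},\qquad \Lambda_\infty=\frac{\psi_\infty'(s)}{\psi_\infty(s)},\qquad \Gamma=\Lambda_0-\Lambda_\infty .
\end{equation}

\begin{teo}\label{delta}
Suppose that $\psi_0(s)\psi_\infty(s)\neq0$. Then for every $\gamma>-\Gamma$ the kernel of $A_\gamma$ is trivial and $n(\fa_\gamma)=n(\fa_\infty)$.
\end{teo}

\begin{proof}
Let $\chi=\psi_0/\psi_0(s)$ on $(0,s]$ and $\chi=\psi_\infty/\psi_\infty(s)$ on $[s,\infty)$. Then $\chi\in H^1_0(0,\infty)$, and integrating by parts on both sides of $s$ we get
\begin{equation}\label{krein}
\fa_\gamma(\chi,v)=(\Gamma+\gamma)\,v(s),\qquad v\in H^1_0(0,\infty).
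\end{equation}
An element of the kernel of $A_\gamma$ is continuous, proportional to $\psi_0$ on $(0,s)$, and proportional to $\psi_\infty$ on $(s,\infty)$. So it is a multiple of $\chi$, and it vanishes by \eqref{krein}. Next, each $v\in H^1_0(0,\infty)$ is uniquely written as $v=v(s)\chi+w$ with $w\in H_s$, and \eqref{krein} gives
$$
\fa_\gamma(v,v)=(\Gamma+\gamma)\,v(s)^2+\fa_\infty(w,w).
$$
Since $\Gamma+\gamma>0$, the two indices agree.
\end{proof}

{\bf Remark:} If $\Gamma\neq0$, then $1/\Gamma$ is the value at $(s,s)$ of the Green function of $A_0$, and $1+\gamma/\Gamma$ is the denominator in Krein's formula for $A_\gamma^{-1}$ (compare \cite[Section 3]{AP}). The condition $\Gamma>0$ says that no eigenvalue crosses zero as $\gamma$ runs from $0$ to $+\infty$.

\section{Global Well-Posedness in $H^1(\R^3)$}

The next result is classical (see \cite{Ca}). We recall the proof because we need the smoothness of the flow.

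\begin{prop}\label{gwp}
For each $u_0\in H^1(\R^3)$, equation \eqref{sn} has a unique solution $u\in C(\R;H^1(\R^3))$ with $u(0)=u_0$. For each $t$ the map $u_0\to u(t)$ is smooth on $H^1(\R^3)$, its derivative is the flow of the linearized equation, and it preserves even functions.
\end{prop}

\begin{proof}
Hardy's inequality gives
$$
\|K*(f_1f_2)\|_{L^\infty}\leq C\|f_1\|\,\|\nabla f_2\|,\qquad \|\nabla K*(f_1f_2)\|_{L^\infty}\leq C\|\nabla f_1\|\,\|\nabla f_2\|.
$$
Hence $(f_1,f_2,f_3)\to(K*(f_1\overline{f_2}))f_3$ is a bounded real-trilinear map from $(H^1)^3$ to $H^1$. The contraction principle, applied to the Duhamel formula, yields a unique local solution that depends smoothly on $u_0$. The quantities $\|u\|^2$ and $\frac12\|\nabla u\|^2-\frac14\langle K*|u|^2,|u|^2\rangle$ are conserved, and $\langle K*|u|^2,|u|^2\rangle\leq C\|u\|^3\|\nabla u\|$. So the solution is global. Evenness is preserved by uniqueness.
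\end{proof}

\section{Excited standing waves for SN}

\subsection{The radial system}

Let $\phi$ be a $k$-node state. By standard elliptic theory $\phi$ is smooth, and $\phi$ and $\nabla\phi$ decay exponentially. We put
$$
R(r)=r\phi(r),\qquad U=\omega-K*\phi^2,\qquad M(r)=\int_0^rR^2dt .
$$
Then \eqref{ell} becomes
\begin{equation}\label{ode}
R''=UR,\qquad U'=\frac{M}{r^2},\qquad R(0)=0,\quad R'(0)=\phi(0)\neq0 .
\end{equation}
In particular $U$ increases strictly to $\omega$. The zeros $0=r_0<r_1<\dots<r_k$ of $R$ are simple. Moreover $U(r_k)<0$, since otherwise $|R|$ would be convex and increasing on $(r_k,\infty)$.

The function $E=R'^2-UR^2$ satisfies $E'=-U'R^2$ and tends to zero at infinity. Therefore
\begin{equation}\label{energy}
E(r)=\int_r^\infty U'R^2dt,\qquad \int_0^\infty U'R^2dr=\int_0^\infty rU'^2dr=\phi(0)^2 .
\end{equation}
Here we used $\int_0^\infty MM'r^{-2}dr=\int_0^\infty M^2r^{-3}dr$.

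\begin{lema}\label{weak}
For $1\leq i\leq k$ one has
\begin{equation}\label{mass}
M(r_i)\geq\frac{\phi(0)^2}{3|U(0)|}\,r_i .
\end{equation}
If $k\geq2$, then
\begin{equation}\label{glog}
\frac{\phi(0)^2}{U(0)^2}\leq\frac{6}{\lfloor\log_2k\rfloor}.
\end{equation}
\end{lema}

\begin{proof}
On $[0,r_k]$ we have $U<0$, and Sonin's function $Z=R^2-R'^2/U$ satisfies $Z'=R'^2U'/U^2\geq0$. So the maximum of $R^2$ on each interval $[r_{i-1},r_i]$ is at least $Z(0)=\phi(0)^2/|U(0)|$. On that interval $|R|$ is concave, so its graph lies above the triangle with the same base and vertex. Hence $\int_{r_{i-1}}^{r_i}R^2dr\geq Z(0)(r_i-r_{i-1})/3$, which gives \eqref{mass}.

As $U$ is increasing, Sturm's comparison theorem gives
$$
r_i-r_{i-1}\leq\frac{\pi}{\sqrt{|U(r_i)|}}\leq r_{i+1}-r_i,\qquad 1\leq i<k .
$$
Thus $r_{2i}\geq2r_i$ whenever $2i\leq k$, and then
$$
U(r_{2i})-U(r_i)\geq M(r_i)\Big(\frac1{r_i}-\frac1{r_{2i}}\Big)\geq\frac{Z(0)}6 .
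$$
We add these inequalities for $i=1,2,4,\dots$ and use $U(r_k)-U(0)<|U(0)|$ to obtain \eqref{glog}.
\end{proof}

\subsection{Profile of the states with many nodes}

The scaling $\phi\to\sigma^2\phi(\sigma\,\cdot)$ multiplies $\omega$, the values of $U$ and the eigenvalues of $\mathcal A$ by $\sigma^2$. It preserves $k$, the quotient in \eqref{glog} and the conclusions of Theorem \ref{main}. We fix an integer $j\geq1$, to be chosen later. For $k\geq j$ we normalize $\phi$ by
\begin{equation}\label{norm}
\phi(0)>0,\qquad U(r_j)=-1,
\end{equation}
and we write
\begin{equation}\label{names}
s=r_j,\qquad g=\phi(0)^2,\qquad \rho=\frac{R}{\sqrt g},\qquad y=U+1 .
\end{equation}
From now on, limits and the symbol $o(1)$ refer to an arbitrary sequence of normalized states with $k\to\infty$, while $j$ and $\ell$ stay fixed.

\begin{lema}\label{limit}
We have $g\to0$, $s\to j\pi$ and $U(0)\to-1$. On bounded intervals of $[0,\infty)$, $\rho\to\sin r$ in $C^1$, and
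$$
\frac{y(r)}g\to y_1(r)=\int_{j\pi}^rF(t)\,dt\quad\text{uniformly},\qquad F(r)=\frac1{r^2}\int_0^r\sin^2t\,dt .
$$
\end{lema}

\begin{proof}
Use first the normalization $U(0)=-1$. Then $g=\phi(0)^2\to0$ by \eqref{glog}. As long as $U\leq0$ we have $R'^2\leq E\leq g$, so that $R^2\leq gr^2$ and $U'\leq gr/3$. Hence $U\to-1$ uniformly on bounded intervals. From $\rho''=U\rho$, $\rho(0)=0$, $\rho'(0)=1$ we get $\rho\to\sin r$ in $C^1$ on bounded intervals. Consequently $U'/g\to F$ uniformly there, $r_j\to j\pi$ and $U(r_j)\to-1$. The scaling that leads to \eqref{norm} has $\sigma\to1$, so it does not affect these limits. Finally $y(r)=\int_s^rU'dt$.
\end{proof}

We also need bounds on the whole half-line $[s,\infty)$.

\begin{lema}\label{range}
Let $L=g^{-2}$. For $k$ large,
\begin{enumerate}
\item for $s\leq r\leq L$,
$$
R^2\leq2g,\qquad y'\leq\frac{2g}r,\qquad 0\leq y\leq2g\log\frac rs\leq\frac14;
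$$
\item for $r\geq L$,
$$
M\geq\frac1{4g},\qquad \frac y{r^2}+\frac{y'}r\leq18\,g^2\log(1/g)\,y';
$$
\item $\displaystyle\int_s^\infty y'^2dr\leq5g^2$.
\end{enumerate}
\end{lema}

\begin{proof}
We may assume $s\geq1$. The set where $y\leq1/4$ is an interval containing $[0,s]$. On it $-U\geq3/4$, so $R^2\leq\frac43E\leq2g$ and $M\leq2gr$. For $r\geq s$ in this interval, it follows that $y'\leq2g/r$ and $y\leq2g\log(r/s)$. Since $2g\log L\to0$, the interval contains $[0,L]$ for $k$ large. This proves (1).

By Sturm's theorem $R$ vanishes somewhere in $[L-4,L]$, because $2\pi/\sqrt3<4$. So \eqref{mass} and $U(0)\to-1$ give $M(L)\geq gL/4=1/(4g)$ for $k$ large. For $r\geq L$ we have $y(r)\leq y(L)+M(r)/L$, and therefore
$$
\frac y{r^2}+\frac{y'}r=\Big(\frac yM+\frac1r\Big)y'\leq\Big(\frac{y(L)}{M(L)}+\frac2L\Big)y'\leq\big(16g^2\log(1/g)+2g^2\big)y' .
$$
This proves (2). Lastly, by (1) and \eqref{energy}, $\int_s^\infty y'^2dr\leq4g^2/s+g/L\leq5g^2$.
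\end{proof}

\subsection{Raising the angular momentum}

Let $z(r)$ be the polynomial in $1/r$ defined in \eqref{zdef} below. It satisfies
\begin{equation}\label{zeq}
z''+2iz'=\frac\lambda{r^2}z,\qquad z(r)=1+\frac{i\lambda}{2r}+O(r^{-2})\quad\text{as } r\to\infty .
\end{equation}
We use it to turn the profile $R$ into exact solutions of forced equations for the expression $\tau$ in \eqref{tau}.

\begin{lema}\label{pair}
Let $c\in\mathbb C$ and write $cz=\alpha+i\beta$ with $\alpha,\beta$ real. Then the functions
\begin{equation}\label{vW}
v=\alpha R+\beta R',\qquad W=-2\beta'y-\beta y'
\end{equation}
satisfy $\tau v=WR$ on $(0,\infty)$.
\end{lema}

\begin{proof}
By \eqref{zeq}, $\alpha''-2\beta'=\lambda\alpha/r^2$ and $\beta''+2\alpha'=\lambda\beta/r^2$. Using $R''=UR$ we find
$$
v''-Uv=(\alpha''+2\beta'U+\beta U')R+(2\alpha'+\beta'')R'=\frac\lambda{r^2}v+\big(2\beta'(U+1)+\beta U'\big)R,
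$$
which is the claim.
\end{proof}

\section{Instability of the excited states for SN}

\subsection{The linear operators $\mathcal L_1$ and $\mathcal L_2$}

The operators in \eqref{L12} are self-adjoint on $L^2(\R^3)$ with domain $H^2(\R^3)$. Each differs from $-\Delta+\omega$ by a bounded operator whose quadratic form is weakly sequentially continuous on $H^1$, so their essential spectrum is $[\omega,\infty)$. Both commute with the orthogonal projection onto $X_Y$. We denote their restrictions to $X_Y$ by $\mathcal L_{1,\ell}$ and $\mathcal L_{2,\ell}$. In the variable $w$ of \eqref{sector} these do not depend on the choice of $Y$, and
\begin{equation}\label{L2form}
\langle\mathcal L_{2,\ell}h,h\rangle=\fa_0(w,w),
\end{equation}
where $\fa_0$ is the form \eqref{form} with $U=\omega-K*\phi^2$.

Let $W\not\equiv0$ be a locally Lipschitz function on $(0,\infty)$ such that
$$
N(W)=\int_0^\infty(r^2W'^2+\lambda W^2)\,dr<\infty .
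$$
Then $WY\in\dot H^1(\R^3)$ and $N(W)=\|\nabla(WY)\|^2$. Since $-\Delta K=\delta$,
$$
\Big(\int_0^\infty WRw\,dr\Big)^2=\langle\nabla K*(\phi h),\nabla(WY)\rangle^2\leq N(W)\,\langle K*(\phi h),\phi h\rangle .
$$
So $\mathcal L_{1,\ell}$ is dominated by a rank-one perturbation of $\mathcal L_{2,\ell}$:
\begin{equation}\label{L1form}
\langle\mathcal L_{1,\ell}h,h\rangle\leq\fa_0(w,w)-\frac2{N(W)}\Big(\int_0^\infty WRw\,dr\Big)^2 .
\end{equation}

\subsection{The kernel condition}

From here on $\ell\geq2$ is even, and the $\delta$-interaction is placed at $s=r_j$. In this subsection we take $c=1$ in Lemma \ref{pair}, so that $\alpha=\Re z$ and $\beta=\Im z$. By \eqref{zeq} we may, and do, take $j$ so large that
\begin{equation}\label{jlarge}
r^2\geq4\lambda,\quad \alpha>0,\quad \beta>0,\quad (\alpha+\beta')^2+\beta^2\leq4\qquad\text{for }r\geq j\pi-1 .
\end{equation}
We write $\beta_j=\beta(j\pi)$. Both $\Lambda_0$ and $\Lambda_\infty$ will be compared with
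$$
\Lambda_*=\frac{\alpha(s)+\beta'(s)}{\beta(s)} .
$$

\begin{lema}\label{inner}
There is an absolute constant $c_0>0$ such that, for $k$ large, $\psi_0(s)\neq0$ and
$$
\Lambda_0-\Lambda_*\geq\frac{g}{\beta_j^2}\,\big(c_0+o(1)\big).
$$
\end{lema}

\begin{proof}
Let $S=\alpha\sin r+\beta\cos r$. As $\ell$ is even, $S$ is the solution of $S''=(\lambda/r^2-1)S$ that is regular at the origin (see the Appendix). Normalize $\psi_0$ by $\psi_0/S\to1$ as $r\to0$. The function $f=\psi_0/r^{\ell+1}$ solves the Volterra equation
$$
f(r)=f(0)+\int_0^rt^{-2\ell-2}\int_0^t\xi^{2\ell+2}U(\xi)f(\xi)\,d\xi\,dt .
$$
By Lemma \ref{limit} it follows that $\psi_0\to S$ in $C^1([0,j\pi+1])$. In particular $\psi_0(s)$ and $S(s)$ both tend to $(-1)^j\beta_j\neq0$.

From $(S\psi_0'-S'\psi_0)'=yS\psi_0$ and $(\rho'\sin r-\rho\cos r)'=y\rho\sin r$ we obtain
$$
\Lambda_0-\frac{S'(s)}{S(s)}=\frac{\int_0^syS\psi_0\,dr}{S(s)\psi_0(s)},\qquad
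\rho'(s)\sin s=\int_0^sy\rho\sin r\,dr .
$$
Identity \eqref{wr} and the second of these relations give
$$
\frac{S'(s)}{S(s)}-\Lambda_*=-\frac{\sin s}{\beta(s)S(s)}=-\frac{\int_0^sy\rho\sin r\,dr}{\beta(s)S(s)\rho'(s)} .
$$
Since $\rho'(s)\to(-1)^j$, both $S(s)\psi_0(s)$ and $\beta(s)S(s)\rho'(s)$ tend to $\beta_j^2$. Therefore
$$
\frac{\beta_j^2}g(\Lambda_0-\Lambda_*)\to\int_0^{j\pi}y_1\,(S^2-\sin^2r)\,dr=\int_0^{j\pi}F\,I\,dr ,
$$
where $I(r)=\int_0^r(\sin^2t-S^2)\,dt$ and we integrated by parts using $y_1(j\pi)=0$. By \eqref{Ipos}, $I\geq3S_1^2/r$ with $S_1=\sin r/r-\cos r$. Thus we can take $c_0=3\int_0^\pi FS_1^2\,r^{-1}dr$.
\end{proof}

\begin{lema}\label{outer}
There is a constant $C_1$, depending on $\ell$ but not on $j$, such that, for $k$ large, $\psi_\infty(s)\neq0$ and
$$
|\Lambda_\infty-\Lambda_*|\leq\frac g{\beta_j^2}\Big(\frac{C_1}j+o(1)\Big).
$$
\end{lema}

\begin{proof}
Write $\psi=\psi_\infty$, normalized by $\psi(s)^2+\psi'(s)^2=1$. Let $v,W$ be given by \eqref{vW}. By Lemma \ref{pair}, $(\psi v'-\psi'v)'=-WR\psi$. Since $R(s)=0$, integration over $(s,\infty)$ gives
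\begin{equation}\label{green}
R'(s)\big[(\alpha+\beta')\psi-\beta\psi'\big](s)=\int_s^\infty WR\psi\,dr .
\end{equation}
Here $\beta=O(1/r)$ and $\beta'=O(1/r^2)$, so that
\begin{equation}\label{Wb}
|W|\leq C\Big(\frac y{r^2}+\frac{y'}r\Big),\qquad r\geq s .
\end{equation}
To control $\psi$ we use
$$
P=\psi'^2-\Big(U+\frac\lambda{r^2}\Big)\psi^2,\qquad P'=\Big(\frac{2\lambda}{r^3}-y'\Big)\psi^2,\qquad P(s)\leq1 .
$$

(a) {\it The interval $[s,L]$.} By Lemma \ref{range}(1) and \eqref{jlarge} we have $-(U+\lambda/r^2)\geq1/2$. So $\psi^2\leq2P$ and $P'\leq4\lambda P/r^3$. It follows that $P\leq e^{2\lambda/s^2}\leq2$ and $|\psi|\leq2$. Using Lemma \ref{range}(1) again,
$$
\int_s^L|WR\psi|\,dr\leq Cg^{3/2}\int_s^\infty\frac{1+\log(r/s)}{r^2}\,dr=\frac{2Cg^{3/2}}s .
$$

(b) {\it The interval $[L,\infty)$.} By Lemma \ref{range}(2), $rM\geq4\lambda$ for $k$ large, and hence $P'\leq-y'\psi^2/2$. As $P$ vanishes at infinity, $\int_L^\infty y'\psi^2dr\leq2P(L)\leq4$. Now \eqref{Wb}, Lemma \ref{range}(2), the Cauchy--Schwarz inequality and \eqref{energy} yield
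$$
\int_L^\infty|WR\psi|\,dr\leq Cg^2\log(1/g)\Big(\int_L^\infty y'R^2dr\Big)^{\frac12}\Big(\int_L^\infty y'\psi^2dr\Big)^{\frac12}=o(g^{3/2}).
$$

Since $|R'(s)|=\sqrt g\,(1+o(1))$ and $s\to j\pi$, we conclude from \eqref{green} that
\begin{equation}\label{par}
\big|(\alpha+\beta')\psi-\beta\psi'\big|(s)\leq g\Big(\frac Cj+o(1)\Big).
\end{equation}
In particular the unit vector $(\psi(s),\psi'(s))$ is asymptotically parallel to the value of $(\beta,\alpha+\beta')$ at $j\pi$. By \eqref{jlarge} this implies $|\psi(s)|\geq\beta_j/2+o(1)$. Dividing \eqref{par} by $\beta(s)|\psi(s)|$ we obtain the result.
\end{proof}

We now fix $j=j(\ell)$, once and for all, so that \eqref{jlarge} holds and $C_1/j\leq c_0/2$.

\begin{prop}\label{kernel}
For $k$ large, $\Gamma>0$. Consequently $A_\gamma$ has trivial kernel for all $\gamma\geq0$, and
$$
\operatorname{Ker}\mathcal L_{2,\ell}=\{0\},\qquad n(\mathcal L_{2,\ell})=n(\fa_\infty).
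$$
\end{prop}

\begin{proof}
Lemmas \ref{inner} and \ref{outer} give $\Gamma\geq g\beta_j^{-2}(c_0/2+o(1))$. The rest follows from Theorem \ref{delta} and \eqref{L2form}.
\end{proof}

\subsection{Counting the negative eigenvalues of $\mathcal L_{1,\ell}$}

We apply Lemma \ref{pair} a second time, now with $c=\overline{z(s)}$. Thus in this subsection
$$
\alpha(r)+i\beta(r)=\overline{z(s)}\,z(r).
$$
We have $\beta(s)=R(s)=y(s)=0$, so both functions $v$ and $W$ in \eqref{vW} vanish at $s$. We redefine them to be zero on $(0,s)$. Then $v\in H_s$, and $N(W)<\infty$ because $W$ and $rW'$ decay at least like $r^{-2}$. By Lemma \ref{pair},
\begin{equation}\label{exact}
\fa_\infty(v,w)=\int_0^\infty WRw\,dr\qquad\text{for all }w\in H_s .
\end{equation}

\begin{lema}\label{gain}
Let $D=\int_0^\infty WRv\,dr$. Then
$$
2D-N(W)=2\,\Re z(s)\,\Im z(s)\,R'(s)^2+O(g^2).
$$
In particular, $2D>N(W)>0$ for $k$ large.
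\end{lema}

\begin{proof}
All the integrals in this proof are over $(s,\infty)$. On this interval
$$
\alpha=\Re z(s)+O(r^{-1}),\quad \beta=-\Im z(s)+O(r^{-1}),\quad \beta'=O(r^{-2}),\quad \beta''=O(r^{-3}).
$$
Let $q=y'+y/r^2\geq0$. Since $y''=R^2/r^2-2y'/r$, we have
$$
W=-\beta y'+O(y/r^2)=O(q),
$$
$$
W'=-\beta y''-3\beta'y'-2\beta''y=-\beta\frac{R^2}{r^2}+O(q/r).
$$
It follows that
\begin{equation}\label{Nest}
N(W)=\int\beta^2\frac{R^4}{r^2}+O(\mathcal E),\qquad \mathcal E=\int\Big(\frac{qR^2}r+\frac{yR^2}{r^2}+q^2\Big).
\end{equation}
On the other hand, $2Rv=2\alpha R^2+\beta(R^2)'$. An integration by parts gives
\begin{equation}\label{Dest}
\begin{aligned}
2D&=2\int\alpha WR^2-\int(\beta W)'R^2\\
&=2\,\Re z(s)\,\Im z(s)\int y'R^2+\int\beta^2\frac{R^4}{r^2}+O(\mathcal E).
\end{aligned}
\end{equation}
The quartic terms in \eqref{Nest} and \eqref{Dest} cancel in the difference. By \eqref{energy}, $\int y'R^2=E(s)=R'(s)^2$.

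It remains to bound $\mathcal E$. Let $X=\int y'^2$. Hardy's inequality gives $\int y^2/r^2\leq4X$. Since $R^2=M'$ and $M=r^2y'$, integrating by parts we find
$$
\int\frac{y'R^2}r=\int\frac{MM'}{r^3}\leq\frac32X,\qquad
\int\frac{yR^2}{r^2}=-X+2\int\frac{yy'}r\leq3X .
$$
As $s\geq1$, these bounds give $\mathcal E\leq CX$, and $X\leq5g^2$ by Lemma \ref{range}(3). This proves the expansion.

Finally $R'(s)^2=g(1+o(1))$, and $\Re z(j\pi)\,\Im z(j\pi)>0$ by \eqref{jlarge}. So $2D>N(W)$ for $k$ large, which also shows that $W\not\equiv0$.
\end{proof}

\begin{teo}\label{count}
For each even $\ell\geq2$ there is $k_\ell$ such that every $k$-node state with $k\geq k_\ell$ satisfies
$$
\operatorname{Ker}\mathcal L_{2,\ell}=\{0\}\qquad\text{and}\qquad n(\mathcal L_{1,\ell})\geq n(\mathcal L_{2,\ell})+1 .
$$
\end{teo}

\begin{proof}
The conclusions of Proposition \ref{kernel} and Lemma \ref{gain} hold eventually along every sequence of states with $k\to\infty$. Hence there is $k_\ell$ such that they hold for all states with $k\geq k_\ell$.

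Let $m=n(\mathcal L_{2,\ell})=n(\fa_\infty)$, which is finite, and let $G\subset H_s$ be a subspace of dimension $m$ on which $\fa_\infty$ is negative definite. By \eqref{exact}, $\fa_\infty(v,v)=D>0$. For $w\in G$ set $\widetilde w=w-D^{-1}\fa_\infty(v,w)\,v$. Then
$$
\int_0^\infty WR\widetilde w\,dr=\fa_\infty(v,\widetilde w)=0,\qquad \fa_\infty(\widetilde w,\widetilde w)\leq\fa_\infty(w,w).
$$
For $t\in\R$, let $h\in X_Y$ be the function that corresponds to $\widetilde w+tv$ in \eqref{sector}. By \eqref{L1form},
$$
\langle\mathcal L_{1,\ell}h,h\rangle\leq\fa_\infty(w,w)+t^2D\Big(1-\frac{2D}{N(W)}\Big),
$$
and the right-hand side is negative unless $w=0$ and $t=0$. So the linear map $(w,t)\to h$ is injective, and $\mathcal L_{1,\ell}$ is negative definite on its range, which has dimension $m+1$.
\end{proof}

\subsection{Existence of a growing mode}

The next proposition is a version of the criterion of Grillakis \cite{Gr} and Jones \cite{Jo}. We give a proof, since $\mathcal L_1$ is nonlocal and the potential is of long range.

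\begin{prop}\label{mode}
If $\operatorname{Ker}\mathcal L_{2,\ell}=\{0\}$ and $n(\mathcal L_{1,\ell})>n(\mathcal L_{2,\ell})$, then there are $\mu>0$ and $a,b\in H^2\cap X_Y$, not both zero, such that
\begin{equation}\label{eig}
\mathcal L_2b=\mu a,\qquad -\mathcal L_1a=\mu b .
\end{equation}
\end{prop}

\begin{proof}
Let $V=H^1\cap X_Y$ and $m=n(\mathcal L_{2,\ell})$. There are $\kappa>0$, a subspace $G_1\subset V$ of dimension $m+1$ and a subspace $G_2\subset V$ of codimension $m$ such that
$$
\langle\mathcal L_1a,a\rangle\leq-2\kappa\|a\|^2\quad\text{on }G_1,\qquad
\langle\mathcal L_2b,b\rangle\geq2\kappa\|b\|^2\quad\text{on }G_2 .
$$
The weak solutions of \eqref{eig} are the critical points on $V\times V$ of
$$
B_\mu(a,b)=\langle\mathcal L_1a,a\rangle-\langle\mathcal L_2b,b\rangle+2\mu\langle a,b\rangle .
$$
As $\mathcal L_1-\mathcal L_2$ is bounded, there is $\mu_*>\kappa$ with $B_{\mu_*}(a,a)>0$ for all $a\neq0$.

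Let $V_\nu\supset G_1$ be increasing subspaces of $V$ with $\dim V_\nu=\nu$ and with dense union. Regard $B_\mu$ as a symmetric matrix on $V_\nu\times V_\nu$. For $\mu=\kappa$ it is negative definite on $G_1\times(G_2\cap V_\nu)$, a space of dimension at least $\nu+1$. For $\mu=\mu_*$ it is positive definite on the diagonal, a space of dimension $\nu$. Hence its $(\nu+1)$-th eigenvalue vanishes at some $\mu_\nu\in(\kappa,\mu_*)$. Choose a null vector $(a_\nu,b_\nu)$ with
$$
\|\nabla a_\nu\|^2+\|\nabla b_\nu\|^2+\omega\|a_\nu\|^2+\omega\|b_\nu\|^2=1 .
$$
Testing against $(a_\nu,-b_\nu)$ we get $\langle\mathcal L_1a_\nu,a_\nu\rangle+\langle\mathcal L_2b_\nu,b_\nu\rangle=0$, that is,
\begin{equation}\label{nonzero}
\int_{\R^3}(K*\phi^2)(a_\nu^2+b_\nu^2)\,dx+2\langle K*(\phi a_\nu),\phi a_\nu\rangle=1 .
\end{equation}
Along a subsequence, $\mu_\nu\to\mu\geq\kappa$ and $(a_\nu,b_\nu)$ converges weakly in $V\times V$ to a critical point $(a,b)$ of $B_\mu$. The left-hand side of \eqref{nonzero} is weakly sequentially continuous, so $(a,b)\neq(0,0)$. Since $\mathcal L_1$ and $\mathcal L_2$ commute with the projection onto $X_Y$, the pair $(a,b)$ solves \eqref{eig} weakly in $\R^3$. Therefore $a,b\in H^2$.
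\end{proof}

\subsection{Instability results}

To pass to the nonlinear equation we follow Henry\&Perez\&Wreszinski \cite{HPW} and use the following result, which is contained in \cite[Theorem 5.1.5]{He}.

\begin{teo}\label{henry}
Let $T$ be a continuous map from a neighborhood of $0$ in a real Banach space into that space. Suppose that $T(h)=T_0h+O(\|h\|^2)$ as $h\to0$, where $T_0$ is a bounded linear operator of spectral radius larger than one. Then there is $\epsilon_0>0$ with the following property: there exist arbitrarily small $h$ such that, for some $n$, the iterate $T^n(h)$ is defined and has norm at least $\epsilon_0$.
\end{teo}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Theorem \ref{count} and Proposition \ref{mode} give $\mu>0$ and an eigenfunction of $\mathcal A$ in $X_Y\times X_Y$. The radial equations do not depend on $Y$, so we may replace $Y$ by each element of a basis of the spherical harmonics of degree $\ell$. If $k\geq\max(k_2,k_4,\dots,k_{2n})$, we obtain in this way $\sum_{i=1}^n(4i+1)=n(2n+3)$ independent eigenfunctions with positive eigenvalues.

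(2) Let $\Phi$ be the time-one map of \eqref{sn} multiplied by $e^{-i\omega}$. By Proposition \ref{gwp} it is smooth on the even functions of $H^1$, with $\Phi(\phi)=\phi$ and $\Phi'(\phi)=e^{\mathcal A}$. For $f$ with $\int f\phi\,dx\neq0$ let
$$
\Theta(f)=e^{-i\theta}f,\qquad \theta=\arg\int f\phi\,dx .
$$
The map $\Theta$ is smooth, it is invariant under changes of phase, and $\Theta(\phi)=\phi$. Near the origin of the real Hilbert space
$$
\mathcal X=\Big\{h\in H^1(\R^3;\mathbb C):\ h(-x)=h(x),\ \ \Im\int h\phi\,dx=0\Big\}
$$
we define the smooth map $T(h)=\Theta(\Phi(\phi+h))-\phi$, with values in $\mathcal X$.

Let $h_0=a+ib$ be the eigenfunction given by item (1) for $\ell=2$. It is even and $\int h_0\phi\,dx=0$. Hence $h_0\in\mathcal X$ and $T'(0)h_0=e^\mu h_0$, so Theorem \ref{henry} applies to $T$. If $u$ is the solution with $u(0)=\phi+h$, phase invariance shows that
$$
T^n(h)=\Theta(u(n))-\phi
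$$
whenever the left-hand side is defined. We thus obtain even solutions $u_\nu$ and times $t_\nu>0$ with
\begin{equation}\label{escape}
\|u_\nu(0)-\phi\|_{H^1}\to0,\qquad \|\Theta(u_\nu(t_\nu))-\phi\|_{H^1}\geq\epsilon_0 .
\end{equation}

Suppose that the wave is orbitally stable. Then there are $\theta_\nu$ and $x_\nu$ such that $\|u_\nu(t_\nu)-e^{i\theta_\nu}\phi(\cdot-x_\nu)\|_{H^1}\to0$. As $u_\nu(t_\nu)$ and $\phi$ are even, it follows that $\|\phi(\cdot-x_\nu)-\phi(\cdot+x_\nu)\|\to0$. This forces $x_\nu\to0$, because $\phi$ is a nonzero element of $L^2$. So $e^{-i\theta_\nu}u_\nu(t_\nu)\to\phi$ in $H^1$, and then $\Theta(u_\nu(t_\nu))\to\phi$, which contradicts \eqref{escape}.
\end{proof}

{\bf Remark:} The size of $k$ was used only to verify that $\Gamma>0$ and $2D>N(W)$. An excited state for which these two inequalities hold at one of its nodes, with $\ell=2$, is linearly and orbitally unstable by the same proof. We have not verified them for small $k$.

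\section{Appendix}

We collect here some classical facts on the Riccati--Bessel functions $S_n(r)=\sqrt{\pi r/2}\,J_{n+1/2}(r)$ (see \cite[Chapter 10]{NIST}). In particular $S_0=\sin r$ and $S_1=\sin r/r-\cos r$.

(a) Define
\begin{equation}\label{zdef}
z(r)=\sum_{n=0}^\ell\frac{(\ell+n)!}{n!\,(\ell-n)!}\Big(\frac i{2r}\Big)^n .
\end{equation}
Comparing coefficients gives \eqref{zeq}. Equivalently, $H=e^{ir}z$ solves $H''=(\lambda/r^2-1)H$. One has $S_\ell=\Im\big((-i)^\ell H\big)$. Hence, for even $\ell$ and $z=\alpha+i\beta$,
$$
S=\alpha\sin r+\beta\cos r=\Im H=(-1)^{\ell/2}S_\ell ,
$$
which behaves like a nonzero multiple of $r^{\ell+1}$ at the origin.

(b) The Wronskian $\Im(\overline HH')=\alpha^2+\beta^2+\alpha\beta'-\alpha'\beta$ is constant, and its limit at infinity is $1$. Since $S'=(\alpha'-\beta)\sin r+(\alpha+\beta')\cos r$, we get
\begin{equation}\label{wr}
\beta S'-(\alpha+\beta')S=-\sin r .
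\end{equation}

(c) The recurrences $S_{n-1}=S_n'+nS_n/r$ and $S_{n+1}=-S_n'+(n+1)S_n/r$ imply
$$
S_{n-1}^2-S_{n+1}^2=(2n+1)\Big(\frac{S_n^2}r\Big)' .
$$
Summing over $n=1,3,\dots,\ell-1$ and integrating, we obtain for even $\ell\geq2$
\begin{equation}\label{Ipos}
\int_0^r\big(\sin^2t-S_\ell^2(t)\big)\,dt=\sum_{n=1,3,\dots,\ell-1}(2n+1)\frac{S_n^2(r)}r\geq\frac{3S_1^2(r)}r .
\end{equation}

\end{document}
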